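# Higher extensions between simple modules of the 0-Ariki–Koike–Shoji algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the dimension of $\operatorname{Ext}^m$ between any two simple modules of the $0$-Ariki–Koike–Shoji algebra $\mathcal H_{n,r}(0)$, for all $m,n,r$ and over any field. This determines every term of the minimal projective resolution of every simple module. We also prove that the Yoneda algebra is Noetherian and generated in degrees at most $n-1$, and that every finite-dimensional module has a rational Poincaré series. Finally, we find the complexity of each simple module. The proofs work for arbitrary Coxeter systems of finite rank.

## 1. Introduction

### 1.1 Previous results

Hivert, Novelli and Thibon [HNT1] classified the simple and indecomposable projective modules of $\mathcal H_{n,r}(0)$. They identified the Grothendieck rings with the Mantaci–Reutenauer algebra and its dual, and computed the Cartan invariants. In the expanded version [HNT2] they also determined $\operatorname{Ext}^1$ between simple modules. Cui [Cu] recovered the classification using $0$-Yokonuma–Hecke algebras.

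For $r=1$ the algebra is the $0$-Hecke algebra $H_n(0)$. There $\operatorname{Ext}^1$ is due to Duchamp, Hivert and Thibon [DHT], and to Fayers [Fa] for all finite Coxeter groups. Abe [Ab] and Nadimpalli [Na] computed $\operatorname{Ext}^1$ between characters of the related affine pro-$p$ Iwahori–Hecke algebras, and Koziol [Kl] studied their projective dimensions.

Answers in all degrees are known when all the generators square to zero. Benson [Be] computed the cohomology ring of the nilCoxeter algebra and proved that it is Noetherian. Koizumi [Koi] computed the closely related magnitude homology of Cayley graphs of finite and affine Coxeter groups. In $\mathcal H_{n,r}(0)$, this situation corresponds to colour words without repeated letters. I know of no earlier formula in degrees $m\ge2$ for general $n$, even for $H_n(0)$.

### 1.2 New results

Let $n\ge2$ and $S=\{1,\dots,n-1\}$. For $J\subseteq S$, a *$J$-label* $\chi$ is a colour word $x=x(\chi)\in\{1,\dots,r\}^n$ together with signs $\chi_i\in\{+,-,0\}$ for $i\in J$, such that $\chi_i=0$ exactly when $x_i\ne x_{i+1}$.

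The $S$-labels encode the cycloribbons of [HNT1] and index the simple modules. When $x_i=x_{i+1}$, the generator $T_i$ acts by $-1$ if $\chi_i=+$ and by $0$ if $\chi_i=-$.

Let $\chi,\lambda$ be $J$-labels and let $K\subseteq J$. The *components* of $K$ are its maximal intervals.

* $K$ is *$\chi$-mixed* if none of its components carries only $+$ signs or only $-$ signs of $\chi$. The empty set is mixed.
* $\chi^K$ is the following $K$-label. For each component $\{a,\dots,b\}$ of $K$, reverse the subword $x_a\cdots x_{b+1}$ and give $i\in\{a,\dots,b\}$ the sign $-\chi_{a+b-i}$.
* Put $D(\chi,\lambda)=\{i\in J:\{\chi_i,\lambda_i\}=\{+,-\}\}$. Take the elements of $D(\chi,\lambda)$ at distance at least $2$ from every element of $K$. Cut this set into *runs*, that is, maximal intervals along which the signs of $\chi$ alternate. If the runs have sizes $m_1,\dots,m_j$, where $j\ge0$, put
$$h_K(\chi,\lambda)=\begin{cases}0&\text{if some }m_i\equiv1\pmod 3,\\ z^{\lceil m_1/3\rceil+\dots+\lceil m_j/3\rceil}&\text{otherwise.}\end{cases}$$

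Set $P_\emptyset(\chi,\lambda)=1$ if $x(\chi)=x(\lambda)$, and $0$ otherwise. For $J\neq\emptyset$ set
$$P_J(\chi,\lambda)=\sum_{\substack{K\subseteq J\\ K\ \chi\text{-mixed}}}z^{|K|}\,h_K(\chi,\lambda)\,P_K(\chi^K,\lambda|_K).\tag{1}$$
The term $K=J$, when present, has the factor $z^{|J|}$. So (1) defines unique power series. Since $(\chi^J)^J=\chi$, it computes them as rational functions in finitely many steps.

**Theorem A.** *Over any field, and for all simple $\mathcal H_{n,r}(0)$-modules $\chi,\lambda$,*
$$\sum_{m\ge0}\dim\operatorname{Ext}^m(\chi,\lambda)\,z^m=P_S(\chi,\lambda).$$

The coefficient of $z^m$ is the multiplicity of the projective cover of $\lambda$ in the $m$-th term of the minimal projective resolution of $\chi$. Thus Theorem A expands each such term in the coloured ribbon basis of the Mantaci–Reutenauer algebra. The papers [HNT1, HNT2] cover $m\le1$.

**Theorem B.** *Let $H=\mathcal H_{n,r}(0)$ and $\Gamma=\operatorname{Ext}^*_H(H/\operatorname{rad}H,H/\operatorname{rad}H)$.*

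1. *$\Gamma$ is generated in degrees at most $n-1$, and is left and right Noetherian.*
2. *For every finite-dimensional module $M$ and every simple module $\lambda$,*
$$\prod_{j=1}^{n-1}(1-z^{2j})\cdot\sum_m\dim\operatorname{Ext}_H^m(M,\lambda)\,z^m\in\mathbb Z[z].$$
3. *A simple module has complexity $n-1$ if its colour word is not constant. It has complexity $n-2$ if its colour word is constant and both signs occur. Otherwise it is projective.*

Both theorems follow from results for general Coxeter systems, Theorems 2.3 and 6.1. We resolve a simple module by parabolically induced modules, and use retractions onto parabolic subalgebras to show that the resulting spectral sequence degenerates at its second page.

## 2. The general setting

Let $k$ be a field and $(W,S)$ a Coxeter system with $S$ finite. A subset $K\subseteq S$ is *spherical* if $W_K$ is finite, and then $w_K$ is its longest element. Components of $K$ are taken in the Coxeter graph. We write $W^L$ for the set of minimal representatives of the cosets $uW_L$, and $W_K^L=W_K\cap W^L$. Standard facts on Coxeter groups can be found in [GP, Chapters 1–2]. Modules are left modules.

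### 2.1 Axioms

Let $W$ act on a finite set $X$, and hence on the function algebra $R=k^X$. Let $e_x$ be the indicator function of $x\in X$. We consider a $k$-algebra $H$ with unital subalgebra $R$, elements $\pi_s\in H$, and idempotents $c_s\in R$, for $s\in S$. Put $\pi'_s=c_s-\pi_s$. We assume:

* **(H1)** $\pi_sf=s(f)\pi_s$ for $f\in R$, and $\pi_s^2=c_s\pi_s$.
* **(H2)** Each of the families $(\pi_s)$ and $(\pi'_s)$ satisfies the braid relations. So reduced words define elements $\pi_w$ and $\pi'_w$.
* **(H3)** The $\pi_w$, $w\in W$, form a basis of $H$ as a left $R$-module.

**Lemma 2.1.**

(a) *If $c_s(x)=1$ then $sx=x$. Consequently $s(c_s)=c_s$, $\ \pi_s\pi'_s=\pi'_s\pi_s=0$, and the $\pi'_s$ satisfy (H1).*

(b) *If $s,t\in S$ and $sw=wt$, then $w(c_t)=c_s$, $\ \pi_s\pi_w=\pi_w\pi_t$ and $\pi'_s\pi_w=\pi_w\pi'_t$.*

*Proof.* (a) Computing $\pi_s^2f$ in two ways gives $c_sf\pi_s=c_s\,s(f)\pi_s$. Hence $c_sf=c_s\,s(f)$ for all $f$, and the assertions follow.

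(b) If $\ell(sw)>\ell(w)$, then $\pi_s\pi_w=\pi_{sw}=\pi_w\pi_t$, and
$$c_s\pi_{sw}=\pi_s^2\pi_w=\pi_w\pi_t^2=w(c_t)\pi_{sw}.$$
Otherwise apply this to $v=sw$. We get $w(c_t)=v(t(c_t))=c_s$ and $\pi_s\pi_w=\pi_s\pi_v\pi_t=\pi_w\pi_t$. The third identity follows from the first two. ∎

For $K\subseteq S$ put $H_K=\bigoplus_{w\in W_K}R\pi_w$. This subalgebra satisfies the axioms for $(W_K,K)$. Moreover $H$ is a free right $H_K$-module with basis $\pi_u$, $u\in W^K$.

The relations (H1) and the braid relations for the $\pi_s$ present $H_K$ over $R$, because they already force the $\pi_w$ to span. Lemma 2.1 therefore gives the following involutive automorphisms:

* $\theta$ of $H$, which fixes $R$ and exchanges $\pi_s$ with $\pi'_s$;
* for spherical $K$, $\sigma_K$ of $H_K$, with $\sigma_K(f)=w_K(f)$ and $\sigma_K(\pi_s)=\pi'_{w_Ksw_K}$.

**Lemma 2.2.** *For $K\subseteq S$ and $A\subseteq S\setminus K$ there is an algebra homomorphism $\rho_{K,A}:H\to H_K$ that is the identity on $H_K$, sends $\pi_s$ to $c_s$ for $s\in A$, and sends $\pi_s$ to $0$ for $s\notin K\cup A$.*

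*Proof.* Sending one generator $\pi_t$ to $0$ respects the defining relations, so it gives a retraction $H\to H_{S\setminus\{t\}}$. Its conjugate by $\theta$ is a retraction sending $\pi_t$ to $c_t$. Compose such maps. ∎

### 2.2 Characters and the main formula

A *character* is an algebra homomorphism $\chi:H\to k$, which we also view as a module. Its *weight* $x(\chi)$ is the point $x$ with $\chi(e_x)=1$. Its *sign* $\chi_s$ is $+$ if $\chi(\pi_s)=1$, is $-$ if $\chi(\pi'_s)=1$, and is $0$ if $c_s(x)=0$. Exactly one of these cases occurs, and $\chi(\pi_s),\chi(\pi'_s)\in\{0,1\}$.

A character is determined by its weight and signs. By Lemma 2.2 with $K=\emptyset$, every weight $x$ occurs with every choice of signs $\pm$ on $\{s:c_s(x)=1\}$.

If $W$ is finite, every simple module $M$ is a character. Indeed, take $0\ne v\in e_xM$ for some $x$, and take $w$ of maximal length with $\pi_wv\neq0$. Then $k\pi_wv$ is a submodule.

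Let $\chi,\lambda$ be characters. A nonempty connected subset of $S$ is *$\chi$-pure* if the signs of $\chi$ on it are all $+$ or all $-$. A subset is *$\chi$-mixed* if it is spherical and has no pure component.

For spherical $K$ put $\chi^K=\chi\circ\sigma_K$. This character of $H_K$ has weight $w_Kx(\chi)$ and signs
$$(\chi^K)_s=-\chi_{w_Ksw_K}.\tag{2}$$
Let $K^\perp$ be the set of $s\in S\setminus K$ that commute with every element of $K$. Let $D(\chi,\lambda)=\{s:\{\chi_s,\lambda_s\}=\{+,-\}\}$. Define a simplicial complex
$$\Delta_K(\chi,\lambda)=\{F\subseteq K^\perp\cap D(\chi,\lambda): F\text{ is spherical and all its components are }\chi\text{-pure}\}.$$
Finally put
$$h(\Delta)=\sum_{j\ge0}\dim\widetilde H^{j-1}(\Delta;k)\,z^j,\qquad \mathcal P_K(M,M')=\sum_{m\ge0}\dim\operatorname{Ext}^m_{H_K}(M,M')\,z^m.$$
In particular $h(\{\emptyset\})=1$. We usually omit restriction functors from the notation.

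**Theorem 2.3.** *For all characters $\chi,\lambda$ of $H$,*
$$\mathcal P_S(\chi,\lambda)=\sum_{K\ \chi\text{-mixed}}z^{|K|}\,h(\Delta_K(\chi,\lambda))\,\mathcal P_K(\chi^K,\lambda).$$

Since $H_\emptyset=R$ is semisimple, $\mathcal P_\emptyset(\chi,\lambda)$ is $1$ if the weights agree and $0$ otherwise. Applied to all the algebras $H_J$, the theorem therefore determines all these series.

### 2.3 The algebra $\mathcal H_{n,r}(0)$ satisfies the axioms

The following change of generators is the passage to the Yokonuma–Hecke presentation, as in [ER, Cu].

Let $W=\mathfrak S_n$ act on $X=\{1,\dots,r\}^n$ by permuting positions. By [HNT1, §2], the complex algebra $\mathcal H_{n,r}(0)$ has a basis $e_xT_w$, where the $e_x=L_x$ are the Lagrange idempotents. The $T_i$ satisfy the braid relations, $T_i^2=-T_i$, and
$$T_ie_x=e_{s_ix}T_i+\begin{cases}-e_x&x_i<x_{i+1},\\0&x_i=x_{i+1},\\ e_{s_ix}&x_i>x_{i+1}.\end{cases}\tag{3}$$
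Let $p_{ab}\in R$ be the indicator function of $x_a<x_b$, and let $c_i$ be that of $x_i=x_{i+1}$. Put
$$\pi_i=-T_i-p_{i,i+1}.$$
Then (3) says that $\pi_if=s_i(f)\pi_i$. Since $\pi_i+p_{i,i+1}$ is idempotent,
$$\pi_i^2=(1-p_{i,i+1}-p_{i+1,i})\pi_i=c_i\pi_i.$$
This is (H1).

The commutation relations for $|i-j|\geq2$ are immediate. For adjacent indices, which we call $1$ and $2$, expansion gives
$$-T_1T_2T_1-\pi_1\pi_2\pi_1=p_{23}\pi_1\pi_2+p_{12}\pi_2\pi_1+p_{13}p_{23}\pi_1+p_{12}p_{13}\pi_2+p_{12}p_{23}.$$
The element $-T_2T_1T_2-\pi_2\pi_1\pi_2$ has the same expansion. These two computations use
$$p_{13}(c_1+p_{21})+p_{12}p_{23}=p_{13}p_{23},\qquad p_{13}(c_2+p_{32})+p_{12}p_{23}=p_{12}p_{13}.$$
Similarly,
$$\pi'_1\pi'_2\pi'_1+\pi_1\pi_2\pi_1=c_2\pi_1\pi_2+c_1\pi_2\pi_1+c_1c_2(1-\pi_1-\pi_2)=\pi'_2\pi'_1\pi'_2+\pi_2\pi_1\pi_2.$$
This proves (H2). Axiom (H3) holds because $\pi_w\in\pm T_w+\sum_{\ell(v)<\ell(w)}RT_v$.

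The basis $e_x\pi_w$ has integer structure constants. Base change defines $\mathcal H_{n,r}(0)$ over any field and preserves the axioms. The characters of $H_J$ are the $J$-labels, and the notions "mixed" and $\chi^K$ agree with those of §1.2.

## 3. A resolution by induced modules

The complex below is modelled on the complexes of Squier and Salvetti for Artin groups (see [Sq, DS]). Related bimodule complexes for Hecke algebras appear in [LS, OS].

For spherical $K$, let $B_K=H\otimes_{H_K}H$, where $H_K$ acts on the second factor through $\sigma_K$. This is the $H$-bimodule generated by $b_K=1\otimes1$ subject to
$$ab_K=b_K\sigma_K(a)\qquad(a\in H_K).$$
As a right module it is free on the $\pi_ub_K$, $u\in W^K$.

For $L\subseteq K$ and $u\in W_K^L$, put $\hat u=w_Lu^{-1}w_K$. Then $w_K=u\,w_L\,\hat u$, and the lengths add.

**Lemma 3.1.** *There are bimodule maps $\partial_{K,L}:B_K\to B_L$ with*
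$$\partial_{K,L}(b_K)=\sum_{u\in W_K^L}(-1)^{\ell(u)}\pi_u\,b_L\,\pi_{\hat u}.\tag{4}$$
*They satisfy $\partial_{L,J}\partial_{K,L}=\partial_{K,J}$ for $J\subseteq L\subseteq K$.*

*Proof.* Let $\omega$ be the right side of (4). Each of its terms $\tau$ satisfies $f\tau=\tau\,w_K(f)$ for $f\in R$. Let $s\in K$ and $s^*=w_Ksw_K$. We must show that $\pi_s\omega=\omega\pi'_{s^*}$. By Deodhar's lemma, each $u\in W_K^L$ satisfies either $su=ut$ with $t\in L$, or $su\in W_K^L$.

In the first case $(w_Ltw_L)\hat u=\hat us^*$. Lemma 2.1(b) gives
$$\pi_s\pi_ub_L\pi_{\hat u}=\pi_ub_L\pi'_{w_Ltw_L}\pi_{\hat u}=\pi_ub_L\pi_{\hat u}\pi'_{s^*}.$$

The remaining elements form pairs $u$, $v=su$ with $\ell(v)=\ell(u)+1$. For such a pair $\pi_{\hat u}=\pi_{\hat v}\pi_{s^*}$. With $y=\pi_ub_L\pi_{\hat v}$, the pair contributes $\pm(y\pi_{s^*}-\pi_sy)$ to $\omega$. Now
$$\pi_s(y\pi_{s^*}-\pi_sy)=\pi_sy\pi_{s^*}-c_s\pi_sy,\qquad (y\pi_{s^*}-\pi_sy)\pi'_{s^*}=\pi_sy\pi_{s^*}-\pi_syc_{s^*}.$$
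These are equal, because $\pm\pi_sy$ is a term of $\omega$ and $w_K(c_s)=c_{s^*}$.

For the last assertion, multiplication $W_K^L\times W_L^J\to W_K^J$ is a length-additive bijection. Also $(w_Jv^{-1}w_L)(w_Lu^{-1}w_K)=w_J(uv)^{-1}w_K$, and again the lengths add. ∎

Order $S$ totally. Put $B_p=\bigoplus B_K$, summed over the spherical $K$ with $|K|=p$, and define
$$\partial|_{B_K}=\sum_{t\in K}(-1)^{\#\{s\in K:\,s<t\}}\partial_{K,K\setminus\{t\}}.$$
By Lemma 3.1 this is a complex. It is augmented by the multiplication $B_0=H\otimes_RH\to H$.

**Proposition 3.2.** *For every $H$-module $M$, the complex $B_\bullet\otimes_HM\to M\to0$ is exact.*

*Proof.* As a right module, $B_\bullet$ has the basis $[w,K]=\pi_{ww_K}b_K$, where $w\in W$ and $K$ is a subset of the right descent set of $w$. Such subsets are always spherical. By (4),
$$\partial_{K,L}[w,K]=(-1)^{\ell(w_K)-\ell(w_L)}[w,L]+\big(\text{right multiples of }[v,L]\text{ with }\ell(v)<\ell(w)\big).$$
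Filter by $\ell(w)$ and rescale $[w,K]$ by $(-1)^{\ell(w_K)}$. The associated graded complex is a direct sum over $w\in W$. The summand for $w$ is the augmented chain complex, with coefficients in $H$, of the full simplex on the descent set of $w$. It is acyclic for $w\ne1$. For $w=1$ it is $b_\emptyset H$, which maps isomorphically onto $H$.

Hence $B_\bullet\to H\to0$ is exact. It is a bounded complex of free right modules, so it stays exact after tensoring with $M$. ∎

## 4. Proof of Theorem 2.3

Fix $\chi$, of weight $x$. The words "pure" and "mixed" refer to $\chi$. For spherical $L$ put
$$V_L=B_L\otimes_H\chi=H\otimes_{H_L}\chi^L.$$
For a character $\lambda$, choose an injective resolution $I_\lambda$. By Proposition 3.2, the double complex $\operatorname{Hom}_H(B_\bullet\otimes_H\chi,I_\lambda)$ gives a first-quadrant spectral sequence
$$E_1^{p,q}(\lambda)=\bigoplus_{|L|=p}\operatorname{Ext}^q_H(V_L,\lambda)\ \Longrightarrow\ \operatorname{Ext}_H^{p+q}(\chi,\lambda).$$
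Its differential $d_j$ has bidegree $(j,1-j)$, and $d_1$ is composition with $\partial$. We use three standard facts.

**(F1)** A class $\beta\in\operatorname{Ext}_H^q(\mu,\lambda)$ is represented by a chain map $I_\mu\to I_\lambda[q]$. So it induces maps $E_j^{p,i}(\mu)\to E_j^{p,i+q}(\lambda)$ commuting with the differentials up to sign. On $E_1$ and on the abutment, these are Yoneda composition with $\beta$.

**(F2)** Since $H$ is free over $H_L$, we have $\operatorname{Ext}^q_H(V_L,\lambda)\cong\operatorname{Ext}^q_{H_L}(\chi^L,\lambda)$. If $\mu$ is a character of $H$ extending $\chi^L$, let $\varphi_L:V_L\to\mu$ send $b_L\otimes1$ to $1$. The isomorphism sends $\beta\circ\varphi_L$ to the restriction of $\beta$ to $H_L$.

**(F3)** Write $\rho_L^\lambda=\rho_{L,A}$ for $A=\{s\notin L:\lambda_s=+\}$. Then $\lambda\circ\rho^\lambda_L=\lambda$. For a character $\psi$ of $H_L$, pullback along $\rho=\rho_L^\lambda$ gives a map
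$$\rho^*:\operatorname{Ext}^q_{H_L}(\psi,\lambda)\to\operatorname{Ext}^q_H(\psi\circ\rho,\lambda),$$
and $\rho^*\alpha$ restricts to $\alpha$.

### Step 1. Most components of $d_1$ vanish

**Lemma 4.1.** *Let $J=L\sqcup\{t\}$ be spherical, and let $C$ be the component of $t$ in $J$. Let $\mu$ be a character of $H$ extending $\chi^L$. If $\varphi_L\circ\partial_{J,L}:V_J\to\mu$ is nonzero, then $C$ is pure.*

*Proof.* The map sends $b_J\otimes 1$ to
$$\kappa=\sum_{u\in W_J^L}(-1)^{\ell(u)}\mu(\pi_u)\chi(\pi_{\hat u}).\tag{5}$$
Since the map is nonzero, $\mu$ also extends $\chi^J$, and some $u$ gives a nonzero term of (5).

Write $v^*=w_Jvw_J$ and $J^\pm=\{s\in J:\chi_s=\pm\}$. Since $\chi(\pi_{\hat u})\neq0$ and $\mu(\pi_u)=\chi(\pi'_{u^*})\ne0$, we have
$$\hat u\in W_{J^+},\qquad u^*\in W_{J^-}.$$
Put $g=w_Lw_J=w_Jw_{L^*}$. Then $g=\hat u\,u^*$, and the lengths add. The element $g$ is minimal in both $W_Lg$ and $gW_{L^*}$. So its only left descent is $t$, and its only right descent is $t^*$.

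Every $s\in C$ occurs in the reduced words of $g$. To see this, take a path $t=s_0,s_1,\dots,s_i=s$ of distinct vertices of $C$. The element $v=s_0\cdots s_i$ has only one reduced word, so it is minimal in $W_Lv$. Hence $w_J=w_Lvv'$ for some $v'$, with lengths adding. Thus $g=vv'$, with lengths adding.

If $u=1$, it follows that $C\subseteq J^+$. If $\hat u=1$, it follows that $C\subseteq J^-$.

Suppose neither holds. The description of the descents of $g$ then gives $t\in J^+$ and $t^*\in J^-$. We count the $s\in L$ with $\mu_s=-$, using (2). Since $\mu$ extends $\chi^L$, their number is $|J^+\cap L|=|J^+|-1$. Since $\mu$ extends $\chi^J$, their number is $|J^+\cap L^*|=|J^+|$. This is a contradiction. ∎

By (F2) and (F3), every class in $\operatorname{Ext}_H^q(V_L,\lambda)$ has the form $\rho^*(\alpha)\circ\varphi_L$, with $\rho=\rho_L^\lambda$ and $\mu=\chi^L\circ\rho$. By Lemma 4.1, the component of $d_1$ from $L$ to $L\sqcup\{t\}$ therefore vanishes, for every $q$, unless $t$ lies in a pure component of $L\sqcup\{t\}$.

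Every spherical set is uniquely $L=K\sqcup F$, where $F$ is the union of its pure components and $K$ is mixed. We have just shown that $d_1$ preserves $K$. Hence, as complexes,
$$E_1^{\bullet,q}(\lambda)=\bigoplus_{K\text{ mixed}}E_1^{\bullet,q}(\lambda)_K.$$
The summand for $K$ involves the sets $K\sqcup F$, where $F\subseteq K^\perp$ is spherical and has only pure components. This decomposition holds for every character $\lambda$.

### Step 2. The summands

**Lemma 4.2.** *Let $K$ be mixed, $\rho=\rho_K^\lambda$ and $\mu=\chi^K\circ\rho$. Then*
$$\operatorname{Ext}^q_{H_K}(\chi^K,\lambda)\otimes E_1^{\bullet,0}(\mu)_K\longrightarrow E_1^{\bullet,q}(\lambda)_K,\qquad \alpha\otimes\varphi\mapsto\rho^*(\alpha)\circ\varphi,\tag{6}$$
*is an isomorphism of complexes. If $x(\lambda)\notin W_Kx$, both sides are zero. Otherwise $E_1^{\bullet,0}(\mu)_K$ is isomorphic to the augmented cochain complex of $\Delta_K(\chi,\lambda)$, with a face $F$ placed in degree $|K|+|F|$.*

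*Proof.* Associativity of composition shows that (6) is a chain map. Consider a set $L=K\sqcup F$ as above.

Put $O=W_Kx$ and $e=\sum_{y\in O}e_y$. For $s\in F$, the function $c_s$ is $W_K$-invariant by Lemma 2.1(b), and $c_s(x)=1$. So $c_s=1$ on $O$, and $W_F$ fixes $O$ pointwise by Lemma 2.1(a). Thus $e$ is central in $H_L$ and in $H_K$. Moreover $\chi^L$ extends $\chi^K$, has weight in $O$, and has sign $-\chi_s$ at each $s\in F$.

If $x(\lambda)\notin O$, then $e$ acts as $1$ on $\chi^L$ and $\chi^K$, and as $0$ on $\lambda$. So both sides of (6) vanish.

Assume now that $x(\lambda)\in O$. Then $\mu_s=\lambda_s\neq0$ for $s\in F$. Split $F=F^+\sqcup F^-$ according to the signs of $\chi$. The sets $K,F^+,F^-$ commute with one another. Put
$$\varepsilon=e\,\pi'_{w_{F^+}}\pi_{w_{F^-}}.$$
This element commutes with $H_K$ and satisfies
$$\pi_s\varepsilon=\varepsilon\pi_s=0\quad(s\in F^+),\qquad \pi_s\varepsilon=\varepsilon\pi_s=\varepsilon\quad(s\in F^-).$$
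So $\varepsilon$ is a central idempotent of $H_L$, and multiplication by $\varepsilon$ is a surjective homomorphism $eH_K\to\varepsilon H_L$. It is injective because the retraction $\rho_{K,F^-}:H_L\to H_K$ sends $\varepsilon$ to $e$.

We have $\chi^L(\varepsilon)=1$. The common value $\lambda(\varepsilon)=\mu(\varepsilon)$ is $1$ if $F\subseteq D(\chi,\lambda)$, and $0$ otherwise. This leaves two cases.

* If $F\notin\Delta_K(\chi,\lambda)$, then the $L$-terms on both sides of (6) vanish.
* If $F\in\Delta_K(\chi,\lambda)$, then $\mu$ extends $\chi^L$, so $\operatorname{Hom}_H(V_L,\mu)=k\varphi_L$. Since $eH_K\cong\varepsilon H_L$, restriction $\operatorname{Ext}^q_{H_L}(\chi^L,\lambda)\to\operatorname{Ext}^q_{H_K}(\chi^K,\lambda)$ is an isomorphism. By (F2) and (F3) it sends the class corresponding to $\rho^*(\alpha)\circ\varphi_L$ to $\alpha$.

Hence (6) is bijective.

It remains to identify the differential of $E_1^{\bullet,0}(\mu)_K$. Let $F\sqcup\{t\}$ be a face and put $J=L\sqcup\{t\}$. Then $\varphi_L\circ\partial_{J,L}=\kappa\varphi_J$, with $\kappa$ as in (5). All $u$ and $\hat u$ in (5) lie in $W_C$, where $C$ is the pure component containing $t$. On $C$, the characters $\mu$ and $\chi$ have opposite signs.

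If $\chi_t=+$, only $u=1$ contributes, and $\kappa=1$. If $\chi_t=-$, only the term with $\hat u=1$ contributes, and $\kappa=(-1)^{\ell(w_J)-\ell(w_L)}$. Rescale each $\varphi_{K\sqcup F}$ by
$$(-1)^{\ell(w_{F^-})+\#\{(s,s')\in K\times F\,:\,s<s'\}}.$$
The differential then becomes the simplicial coboundary. ∎

### Step 3. Degeneration

Lemma 4.2 gives
$$E_2^{p,q}(\lambda)\cong\bigoplus_{K\text{ mixed}}\operatorname{Ext}^q_{H_K}(\chi^K,\lambda)\otimes\widetilde H^{\,p-|K|-1}(\Delta_K(\chi,\lambda);k).\tag{7}$$
It also shows that $E_2^{p,q}(\lambda)$ is spanned by images, under maps of the form (F1), of classes in the bottom rows $E_2^{p,0}(\mu)$ for various characters $\mu$.

Every $d_j$ with $j\ge2$ vanishes on a bottom row, because its target has negative second degree. The maps (F1) commute with $d_j$ up to sign. By induction on $j$, every $d_j$ with $j\ge2$ therefore vanishes on $E_j(\lambda)$. So $E_2(\lambda)=E_\infty(\lambda)$, and taking dimensions in (7) proves Theorem 2.3. ∎

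The proof also gives multiplicative information. A class of $E_2^{p,0}(\mu)$ determines an element of $\operatorname{Ext}^p_H(\chi,\mu)$ through the edge map, and the maps (F1) are compatible with the filtered abutments. Hence:

**Corollary 4.3.** *The space $\operatorname{Ext}^m_H(\chi,\lambda)$ is spanned by products $\rho^*(\alpha)\circ\zeta$. Here $K$ is mixed, $\rho=\rho_K^\lambda$, $p$ is the size of a spherical set containing $K$, and*
$$\zeta\in\operatorname{Ext}^p_H(\chi,\chi^K\circ\rho),\qquad\alpha\in\operatorname{Ext}^{m-p}_{H_K}(\chi^K,\lambda).$$

## 5. Proof of Theorem A, and examples

Suppose $W$ is finite. Let $G$ be the graph on $K^\perp\cap D(\chi,\lambda)$ in which two vertices are joined if they are adjacent in the Coxeter graph and have opposite $\chi$-signs. Then $\Delta_K(\chi,\lambda)$ is the complex $\operatorname{Ind}(G)$ of independent sets of $G$. The Coxeter graph is a forest, so $G$ is a forest.

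We recall the standard computation of such complexes [Kv, EH]. If $G$ has no vertices, then $h=1$. If $G$ has an isolated vertex, then $\operatorname{Ind}(G)$ is a cone and $h=0$.

Otherwise choose a leaf $a$ with neighbour $b$. The faces not containing $b$ form a cone with apex $a$. The link of $b$ is $\operatorname{Ind}(G')$, where $G'$ is obtained by deleting $b$ and its neighbours. So $\operatorname{Ind}(G)$ is homotopy equivalent to the suspension of $\operatorname{Ind}(G')$, and
$$h(\operatorname{Ind}G)=z\,h(\operatorname{Ind}G').$$
Thus, for every finite $W$, each $h(\Delta_K(\chi,\lambda))$ is zero or a power of $z$, and does not depend on $k$.

In type A, the components of $G$ are the runs of §1.2. Each step above removes three vertices from a run, or removes a whole run of size two. Hence $h(\Delta_K(\chi,\lambda))=h_K(\chi,\lambda)$. By §2.3 and Theorem 2.3, applied to each $H_J$, the series $\mathcal P_J$ satisfy (1) and the same initial condition. This proves Theorem A. ∎

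**Example 5.1 (degree one).** By (1), $\operatorname{Ext}^1(\chi,\lambda)$ has dimension one in the following two cases, and is zero otherwise:

* $x(\lambda)=x(\chi)$, and $D(\chi,\lambda)$ is a single run of size $2$ or $3$;
* $x(\lambda)=s_ix(\chi)\ne x(\chi)$, and $D(\chi,\lambda)\subseteq\{i-1,i+1\}$.

This recovers the quiver of [HNT2].

**Example 5.2 (degree two for $H_n(0)$).** For $r=1$ we get $\dim\operatorname{Ext}^2(\chi,\lambda)=a+b$, with $a$ and $b$ as follows.

* $a=1$ if $D(\chi,\lambda)$ consists of one run of size $5$ or $6$, or of two runs with sizes in $\{2,3\}$. Otherwise $a=0$.
* $b$ is the number of $i$ with $\chi_i=\lambda_i\ne\chi_{i+1}=\lambda_{i+1}$ and $D(\chi,\lambda)\subseteq\{i-1,i+2\}$.

These numbers count the relations in a minimal presentation of $H_n(0)$ as a quotient of its completed path algebra.

**Example 5.3.** Let $r=1$, $n\ge3$ and $\chi=(+,-,\dots,-)$. The nonempty mixed sets are $[j]=\{1,\dots,j\}$ with $j\ge2$. Put $f_j=P_{[j]}(\chi,\chi)$. Then $f_2=1/(1-z^2)$.

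For $j\ge3$ we have $\chi^{[j]}=(+,\dots,+,-)$. Apply (1) to $P_{[j]}(\chi^{[j]},\chi)$. The empty set contributes $0$, because the runs have size one. A set $K=\{i,\dots,j\}$ with $2\le i<j$ contributes $0$, because $\chi|_K=(-,\dots,-)$ is alone in its block, which is cut out by $\pi'_{w_K}$. Only the term $z^jf_j$ remains. Hence $f_j=f_{j-1}+z^{2j}f_j$, and
$$\sum_m\dim\operatorname{Ext}^m_{H_n(0)}(\chi,\chi)\,z^m=\frac1{(1-z^2)\prod_{j=3}^{n-1}(1-z^{2j})}.$$

**Remark 5.4 (other algebras).** If $X$ is a point and all $c_s=1$, then $H$ is the $0$-Hecke algebra of $W$.

If $X$ is a point and all $c_s=0$, then $H$ is the nilCoxeter algebra. For finite $W$, Theorem 2.3 becomes $\mathcal P_S=\sum_Kz^{|K|}\mathcal P_K$, whose solution is Benson's series $(1-z)^{-|S|}$.

By the presentation in [Vi], the axioms also hold for the affine pro-$p$ Iwahori–Hecke algebra of a split reductive $p$-adic group over $\overline{\mathbb F}_p$. There $X$ is the character group of the finite torus and $\pi_s=-T_{n_s}$. So Theorem 2.3 extends the computation of $\operatorname{Ext}^1$ between its characters in [Ab, Na] to all degrees.

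## 6. The Yoneda algebra

Return to the general setting. Let $N$ be the largest size of a spherical subset of $S$, and let $\mathbb L$ be the direct sum of all characters of $H$. Put
$$\Gamma=\operatorname{Ext}^*_H(\mathbb L,\mathbb L),\qquad\Gamma(M)=\operatorname{Ext}^*_H(M,\mathbb L),\qquad Q_j=\prod_{i=1}^j(1-z^{2i}).$$
Write $\Gamma_K$ and $\Gamma_K(M)$ for the same objects over $H_K$. Let $1_\lambda\in\Gamma$ be the projection onto $\lambda$.

**Theorem 6.1.**

(a) *$\Gamma$ is generated in degrees at most $N$.*

(b) *For every finite-dimensional $H$-module $M$, the $\Gamma$-module $\Gamma(M)$ is Noetherian, and $Q_N\,\mathcal P_S(M,\lambda)\in\mathbb Z[z]$ for all characters $\lambda$. The algebra $\Gamma$ is left and right Noetherian.*

(c) *The order of the pole of $\sum_\lambda\mathcal P_S(\chi,\lambda)$ at $z=1$ is the largest $c$ for which there is a chain $\emptyset=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_c$ of $\chi$-mixed sets.*

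*Proof of (a).* We use induction on the degree $m$, for all the algebras $H_J$ at once. Let $m>0$ and consider a product as in Corollary 4.3. If $p=0$, then $K=\emptyset$ and so $\alpha=0$.

Otherwise $1\le p\le N$. By induction, $\alpha$ is a sum of products of classes of degree at most $N$ between characters of $H_K$. Pullback along $\rho$ preserves products and sends characters to characters. This proves (a).

*Proof of (b).* Consider graded $\Gamma$-modules that are bounded below and finite-dimensional in each degree. Call such a module *$j$-good* if both of the following hold:

* its graded submodules satisfy the ascending chain condition;
* for each graded submodule $U$ and each $\lambda$, the Hilbert series of $1_\lambda U$ lies in $Q_j^{-1}\mathbb Z[z^{\pm1}]$.

This property passes to shifts, graded submodules, quotients and extensions. We prove by induction on $|S|$ that $\Gamma(M)$ is $N$-good. The case $S=\emptyset$ is clear.

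*Induced modules.* Let $K\subsetneq S$ be spherical, let $M'$ be a finite-dimensional $H_K$-module, and put $V=\Gamma(H\otimes_{H_K}M')$. Each retraction $\rho_{K,A}$ induces a multiplicative map $\Gamma_K\to\Gamma$. Let $1_A$ be the image of the identity. By adjunction, $1_AV\cong\Gamma_K(M')$ as $\Gamma_K$-modules, and this module is $|K|$-good by induction.

If $U\subseteq V$ is a graded submodule, then each $1_AU$ is a graded $\Gamma_K$-submodule of $1_AV$. By (F3), every $1_\lambda$ is a summand of one of the finitely many $1_A$. Hence $V$ is $|K|$-good.

If $W$ is infinite, every spherical subset is proper. Proposition 3.2 and the long exact sequences then show that $\Gamma(M)$ is $N$-good.

*A central class.* Let $W$ be finite, so that $N=|S|\ge1$. Since $\sigma_S^2=1$, we have $B_S\otimes_HB_S\cong H$. Splice the exact sequence
$$0\to B_S\to B_{N-1}\to\dots\to B_0\to H\to0$$
with the sequence obtained from it by applying $-\otimes_HB_S$. This gives an exact sequence of bimodules
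$$0\to H\to Y_{2N-1}\to\dots\to Y_0\to H\to0.$$
Each $Y_i$ is free as a right module. Each $Y_i\otimes_HM$ is a finite sum of modules induced from finite-dimensional modules over algebras $H_K$ with $K\subsetneq S$.

In the derived category of bimodules we obtain a triangle $Y_\bullet\to H\to H[2N]$. Its second map induces classes $\eta_M\in\operatorname{Ext}^{2N}_H(M,M)$. These are natural in the derived category and have even degree, so they commute with all Ext classes. In particular $\eta=\eta_{\mathbb L}$ is central in $\Gamma$, and it acts on $V=\Gamma(M)$ as composition with $\eta_M$.

The triangle shows that $V/\eta V$ embeds in $\operatorname{Ext}^*_H(Y_\bullet\otimes_HM,\mathbb L)$. This module is $(N-1)$-good by the case of induced modules. So $V/\eta V$ is $(N-1)$-good.

*The Hilbert basis argument.* For a graded submodule $U\subseteq V$, let $U_i$ be the image of $\{v:\eta^iv\in U\}$ in $V/\eta V$. Let $Z_i$ be the same module for $U=0$. The chains $(U_i)$ and $(Z_i)$ ascend, so they stabilize. Multiplication by $\eta^i$ induces an isomorphism
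$$U_i/Z_i\cong(U\cap\eta^iV)/(U\cap\eta^{i+1}V).$$
Therefore
$$\operatorname{Hilb}(1_\lambda U)=\sum_{i\ge0}z^{2Ni}\operatorname{Hilb}\big(1_\lambda(U_i/Z_i)\big)\in Q_N^{-1}\mathbb Z[z^{\pm1}].$$
This formula also shows that nested submodules with the same $U_i$ are equal.

For a central indeterminate $y$, the sum $\bigoplus_iU_iy^i$ is a graded $\Gamma[y]$-submodule of $(V/\eta V)[y]$. Such submodules satisfy the ascending chain condition by Hilbert's basis theorem. So the graded submodules of $V$ satisfy it too, and $V$ is $N$-good. This completes the induction.

For nonnegatively graded modules, the graded chain condition implies the ordinary one. Taking $M=\mathbb L$ shows that $\Gamma$ is left Noetherian. Finally, $H$ has an anti-automorphism fixing $R$ pointwise and fixing every $\pi_s$. The associated duality fixes every character, so $\Gamma\cong\Gamma^{\mathrm{op}}$. This proves (b).

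*Proof of (c).* Put $g_K=\sum_\psi\mathcal P_K(\chi,\psi)$, where $\psi$ runs over the characters of $H_K$. Since $\sigma_K$ is an automorphism, also $g_K=\sum_\psi\mathcal P_K(\chi^K,\psi)$. Summing Theorem 2.3 over $\lambda$ gives
$$g_S=\sum_{K\text{ mixed}}z^{|K|}\sum_\psi a_{K,\psi}\,\mathcal P_K(\chi^K,\psi),\qquad a_{K,\psi}=\sum_{\lambda\text{ extending }\psi}h(\Delta_K(\chi,\lambda)).$$
Each $a_{K,\psi}$ is a polynomial with nonnegative coefficients. It is nonzero, because $\psi$ has an extension $\lambda$ with $D(\chi,\lambda)\subseteq K$, and this extension contributes $1$.

If $S$ is mixed, the term $K=S$ equals $z^{|S|}g_S$. All the series are rational with nonnegative coefficients, so no poles cancel at $z=1$. For $S\ne\emptyset$, the pole order of $g_S$ is therefore the largest pole order of $g_K$ over mixed $K\subsetneq S$, increased by one if $S$ is mixed. Since $g_\emptyset=1$, induction proves (c). ∎

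**Proof of Theorem B.** Here $N=n-1$. All simple modules are one-dimensional, so $H/\operatorname{rad}H\cong\mathbb L$. Parts 1 and 2 now follow from Theorem 6.1(a) and (b).

The complexity of $\chi$ is the least integer $c\geq0$ such that the $m$-th term of its minimal projective resolution has dimension $O(m^{c-1})$. The series $g_S$ counts the indecomposable summands of these terms. It has nonnegative coefficients and has poles only at roots of unity. So the complexity is its pole order at $z=1$, which is given by Theorem 6.1(c).

* If the colour word is not constant, some sign $\chi_i$ is $0$. Every interval containing $i$ is mixed, so the longest chain has length $n-1$.
* If the colour word is constant, no singleton is mixed. If both signs occur, then $\chi_i\neq\chi_{i+1}$ for some $i$, and every interval containing $\{i,i+1\}$ is mixed. So the longest chain has length $n-2$.
* In the remaining case only $\emptyset$ is mixed and all runs have size one. By (1), $P_S(\chi,\lambda)$ is $1$ for $\lambda=\chi$ and $0$ otherwise. So $\chi$ is projective. ∎
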